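# Model-Agnostic Second-Order Expansions for the Coverage of AIPW Wald Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augmented inverse probability weighted (AIPW) estimators with and without cross-fitting share a normal limit, yet their Wald intervals cover differently. For a black-box outcome model with error $r$, existing coverage bounds have order $r^{2/3}$ or $r$, which is too coarse to detect the difference. In this paper, I derive second-order expansions. In a randomized trial with a smooth outcome density and a consistent shift-invariant learner, the $K$-fold interval has coverage error $O(Kr^2+1/n)$, and the order $Kr^2$ is sharp. Under a local stability condition, the leading term is a cross-fold covariance that a corrected standard error removes. For arbitrary learners and possibly discrete outcomes, I expand the coverage averaged along a short least favorable curve. In this sense, the corrected interval has the parametric error $O(1/n)$ whenever $r=O(n^{-1/4})$. In contrast, non-cross-fit least squares over a convex class undercovers by at least a multiple of its in-sample error, up to $O(1/n)$, even if the class is Donsker.

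## 1 Introduction

The AIPW estimator (Robins et al., 1994) allows flexible learners to be used in estimating an average treatment effect (ATE). Cross-fitting (Chernozhukov et al., 2018) removes the Donsker condition needed for its asymptotic normality. Simulations indicate that cross-fitting also improves coverage when that condition holds. First-order theory cannot explain this, since the two estimators then have the same limit.

Qiu (2025) approached the question through Berry–Esseen-type bounds for randomized controlled trials (RCTs). With $K$ folds and root mean squared learner error $r$, the cross-fit bound in that paper is $(Kr)^{2/3}+(K\log n/n)^{1/2}$. The dependence on $r$ improves to $r$, up to logarithms, under tail conditions. Qiu also showed that the cross-fit variance estimator can be biased upward, and argued heuristically that the non-cross-fit one is biased downward. These biases are much smaller than the bounds, so their effect on coverage was left open.

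Other results address different parts of the problem. Chernozhukov et al. (2023) give finite-sample normal approximations. Velez (2026) expands the bias and mean squared error for learners with a stochastic linear expansion. Wu and Gagnon-Bartsch (2018), Jiang et al. (2022) and Fava (2026) study dependence across folds, the last obtaining a Wasserstein rate under stability and locality conditions. Edgeworth expansions are known for particular kernel estimators (Nishiyama and Robinson, 2000; Cattaneo et al., 2025) and for symmetric statistics with small higher-order differences (Bentkus et al., 1997). I know of none for a black-box learner.

The difficulty is that coverage is the expectation of an indicator, while a black-box learner may be an arbitrarily rough function of the data. I use two devices to smooth the indicator without restricting this roughness. The first conditions on the configuration in a location model (Fisher, 1934; Pitman, 1939) and integrates by parts. The second averages coverage over a parameter, as in the very weak expansions of Woodroofe (1986), here along the universal least favorable submodel of van der Laan and Gruber (2016).

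The contributions are as follows.

1. For a shift-invariant learner and a smooth outcome density, the cross-fit $t$-statistic has the distribution function of the oracle $t$-statistic up to $O(Kr^2+1/n)$, plus a misspecification term (Theorem 1). Only a second moment of the learner's error enters. The order is sharp in both $K$ and $r$ (Proposition 1).

2. The leading term is the covariance between folds, and a corrected standard error removes it (Theorem 2). The upward bias of the cross-fit variance estimator does not raise coverage.

3. For an arbitrary estimator, I expand the averaged coverage with an explicit remainder. The leading term is the bias of the variance estimator *relative to the mean squared error* (Theorem 3).

4. This expansion separates corrected cross-fit intervals from non-cross-fit intervals even under Donsker conditions (Corollaries 2 and 3). It also shows that, in observational studies, bias in the estimated propensity score enters coverage linearly (Corollary 4).

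## 2 Preliminaries

Let $V_i=(X_i,A_i,Y_i)$, $i=1,\dots,n$, be i.i.d. from $P$, with $A_i\in\{0,1\}$. The propensity score $\pi(x)=\Pr(A=1\mid X=x)$ is known, except in Section 4.3. Let $Q_a(x)=E[Y\mid X=x,A=a]$, so that the ATE is $\psi=P(Q_1-Q_0)$. Following Wu and Gagnon-Bartsch (2018), write
$$U=\frac{A}{\pi(X)}-\frac{1-A}{1-\pi(X)},\qquad \varphi_m(V)=U\{Y-m(X)\}.$$
The AIPW score based on outcome models $(Q_0',Q_1')$ equals $\varphi_m$ with $m=(1-\pi)Q_1'+\pi Q_0'$. Since $E[U\mid X]=0$, we have $P\varphi_m=\psi$ for every $m$. The efficient choice is $m_*=(1-\pi)Q_1+\pi Q_0$.

Partition the sample into folds $I_1,\dots,I_K$, and let $\hat m_k$ be fitted without fold $k$. Folds and random seeds are independent of the data and are included in every conditioning. The cross-fit estimator $\hat\psi$ and its variance estimator $\hat\sigma^2$ are the empirical mean and variance (with divisor $n$) of the scores $\varphi_{\hat m_k}(V_i)$, $i\in I_k$. Write $\phi,\Phi$ for the standard normal density and distribution function. With $z=\Phi^{-1}(1-\alpha/2)$, the coverage of the Wald interval is
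$$\mathcal C=\Pr(\sqrt n\,|\hat\psi-\psi|\le z\hat\sigma).$$

Let $m_\#$ be a deterministic function, possibly depending on $n$. The oracle quantities $\hat\psi_\#,\hat\sigma_\#$ use $m_\#$ in every fold. Put $D=\varphi_{m_\#}-\psi$ and $\sigma^2=PD^2$.

I write $P_n$ for the empirical distribution, $\|f\|$ for the $L_2(P)$ norm of a function, and $\|\xi\|_q=(E|\xi|^q)^{1/q}$ for a random variable. Positive constants $c,C$ may change between lines. Define
$$r^2=\max_kE\|\hat m_k-m_\#\|^2,\qquad \rho_k=P\frac{(\hat m_k-m_\#)(m_\#-m_*)}{\pi(1-\pi)},\qquad \omega=\max_k\|\rho_k\|_2 .$$
Then $\omega=0$ if $m_\#=m_*$. Also $\omega=0$ if the fits lie in a linear space and $m_\#$ is the projection of $m_*$ onto it with weight $1/\{\pi(1-\pi)\}$. Under the next two conditions, $\omega\le Cr\|m_\#-m_*\|$ always holds.

**Condition 1** (Positivity and tails). For a constant $M$, $\pi\in[1/M,1-1/M]$ and $E[e^{|Y|/M}\mid X,A]\le M$. Moreover, $\operatorname{var}(\varphi_{m_*})>0$.

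**Condition 2** (Bounded fits). The function $m_\#$ and all fitted functions are bounded by $M$.

## 3 Expansions at a fixed distribution

### 3.1 Rate of the coverage error

This section uses two further conditions. Neither is needed for the expansions in Section 4.

**Condition 3** (Smooth outcome density). Given $(X,A)$, $Y$ has a density $p(y\mid X,A)$ that is three times continuously differentiable in $y\in\mathbb R$. The variables $s_j=(-1/U)^j\,\partial_y^j\log p(Y\mid X,A)$, $j=1,2,3$, have finite moments of all orders.

**Condition 4** (Shift invariance). For every $t\in\mathbb R$, each fit $\hat m$ is unchanged when all its training outcomes $Y_i$ are replaced by $Y_i+t/U_i$.

For constant $\pi$, this shift adds $t\pi$ to the treated outcomes and $-t(1-\pi)$ to the controls. Condition 4 therefore holds when each arm is fitted by a translation-equivariant learner, with $\hat m=0$ if an arm is absent. Examples are nearest neighbors, regression forests, and penalized least squares with a free intercept. Clipping $\hat m$ preserves the condition.

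For any $\pi$, any learner can be made invariant by training it on $Y_i-\bar t/U_i$, where $\bar t$ is the training mean of $U_iY_i$. Subtracting a constant multiple of $1/U$ from $Y$ does not change $m_*$.

**Theorem 1** (Comparison with the oracle). Under Conditions 1–4, for every real $z$ and all $2\le K\le n$,
$$\Big|\Pr\{\sqrt n(\hat\psi-\psi)\le z\hat\sigma\}-\Pr\{\sqrt n(\hat\psi_\#-\psi)\le z\hat\sigma_\#\}\Big|\le C\Big(Kr^2+\omega+\frac1n\Big).$$
The constant depends only on $z$, $M$ and finitely many moments of $s_1,s_2,s_3$.

The oracle statistic is Student's $t$ for i.i.d. variables. For a nonsingular distribution with finite fourth moment, Hall (1987) proved its two-term Edgeworth expansion with remainder $o(1/n)$. Applying this to $D$ gives the following.

**Corollary 1** (Edgeworth expansion). Under Conditions 1–4, with $P$ and $m_\#$ fixed,
$$\Pr\{\sqrt n(\hat\psi-\psi)\le z\hat\sigma\}=\Phi(z)+\frac{PD^3}{6\sigma^3\sqrt n}(2z^2+1)\phi(z)+O\Big(Kr^2+\omega+\frac1n\Big).$$
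In particular, $\mathcal C=1-\alpha+O(Kr^2+\omega+1/n)$.

For a consistent learner and fixed $K$, the familiar requirement $r=o(n^{-1/4})$ thus yields the one-term Edgeworth expansion of a sample mean. Qiu (2025) centers the variance estimator within folds. This subtracts from $\hat\sigma^2$ a nonnegative shift-invariant quantity with mean $O(K/n)$, and the same proof gives Theorem 1 with $K/n$ in place of $1/n$.

**Proposition 1** (Sharpness). Let $\pi=1/2$, and let $Y\sim N(0,1)$ be independent of $(X,A)$. There are constants $c,C$, depending only on $\alpha$, with the following property. If $n/K$ is an odd integer and $C/n\le Kr^2\le c$, then some learner satisfying Conditions 2 and 4, with error $r$ relative to $m_*$, has $\mathcal C\le1-\alpha-cKr^2$.

### 3.2 Leading term and a corrected interval

Define the cross-fold covariance
$$\Gamma=\frac1n\sum_{k\ne l}\operatorname{cov}\Big(\sum_{i\in I_k}\varphi_{\hat m_k}(V_i),\ \sum_{i\in I_l}\varphi_{\hat m_l}(V_i)\Big).$$
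For $K\ge3$, let $\hat m_{kl}$ be fitted without folds $k$ and $l$, and set
$$\hat R_{kl}=n^{-1/2}\sum_{i\in I_k}U_i(\hat m_{kl}-\hat m_k)(X_i),\qquad \hat\Gamma=\sum_{k\ne l}\hat R_{kl}\hat R_{lk},\qquad \check\sigma^2=(\hat\sigma^2+\hat\Gamma)_+ .$$
The *corrected interval* is $\hat\psi\pm z\check\sigma/\sqrt n$, and its coverage is $\check{\mathcal C}$. It needs $\binom K2$ extra fits. Wu and Gagnon-Bartsch (2018) identified this covariance for the leave-one-out estimator and estimated it without bias; $\hat\Gamma$ is a fold-level version of their idea.

**Proposition 2** (Exact variance). Under Conditions 1 and 2,
$$(n-1)\operatorname{var}(\hat\psi)=E\hat\sigma^2+\Gamma,\qquad E\hat\Gamma=\Gamma .$$
If $K=2$, then $|\Gamma|\le C\max_kE\|\bar m_k-m_*\|^2$, where $\bar m_k$ is the conditional mean of $\hat m_k$ given all covariates and treatments.

Thus, with two folds, only the learner's conditional bias contributes to $\Gamma$. To identify the leading term at a fixed $P$, I require that altering about $\sqrt n$ training points changes the fit by a negligible fraction of its error.

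**Condition 5** (Local stability at rate $r_n$). For each bounded $g$ with $Pg=0$, let $(V_i,V_i')$ be i.i.d. maximal couplings of $P$ and $(1+n^{-1/2}g)P$. Each fit $\hat m$ and its counterpart $\hat m'$, computed from the $V_i'$ with the same seed, satisfy $\|\hat m-\hat m'\|=o_p(r_n)$.

For a sense of scale, a histogram with $J$ cells of comparable mass changes by about $n^{-1/2}+J^{1/2}n^{-3/4}$, while its stochastic error is about $(J/n)^{1/2}$.

**Theorem 2** (Leading term). Let $P$ and $K$ be fixed and $m_\#=m_*$. Suppose that $r_n\to0$, $\sqrt n\,r_n\to\infty$, and every fit satisfies $E\|\hat m-m_*\|^4\le r_n^4$. Under Conditions 1–5,
$$\mathcal C=1-\alpha-z\phi(z)\frac{\Gamma}{\sigma^2}+o(r_n^2),\qquad\text{and, if }K\ge3,\qquad \check{\mathcal C}=1-\alpha+o(r_n^2).$$

## 4 Bias of variance estimators

I now allow arbitrary learners and outcome types, and average coverage along a curve through $P$. Let $P_t$ keep the propensity score $\pi$ and tilt the law of $Y$ given $(X,A)$ by $e^{tUY}$. Write $Q_{t,a}$ for the resulting regression functions, and tilt the law of $X$ by $\exp\{\int_0^t(Q_{u,1}-Q_{u,0})(X)\,du\}$. The score of this curve is the efficient influence function at each of its points.

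Index the curve by its ATE $\theta$, restricted to a fixed, sufficiently short compact interval $\Theta$ around $\psi$. Write $m_\theta$, $D_\theta=\varphi_{m_\theta}-\theta$ and $\sigma_\theta^2=P_\theta D_\theta^2$ for the efficient quantities at $P_\theta$. Fix a twice continuously differentiable probability density $w$ supported in the interior of $\Theta$. Put $\langle f\rangle=\int f(\theta)w(\theta)\,d\theta$.

In the next theorem, $\hat\psi$ and $\hat\sigma\ge0$ are *any* statistics, and $\mathcal C_\theta$ is the coverage of $\hat\psi\pm z\hat\sigma/\sqrt n$ under $P_\theta$. Let
$$R=\sqrt n(\hat\psi-\theta-P_nD_\theta),\qquad W=\hat\sigma^2/\sigma_\theta^2-1 .$$
Suprema are over $\theta\in\Theta$.

**Theorem 3** (Averaged coverage of an arbitrary Wald interval). Under Condition 1, the following hold with constants depending only on $P$, $\Theta$, $w$ and $\alpha$.

(a) $\langle\mathcal C_\theta\rangle\le1-\alpha+z\phi(z)\langle E_\theta W\rangle+C/n$.

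(b) $\langle\mathcal C_\theta\rangle=1-\alpha+z\phi(z)\langle E_\theta W\rangle+O(n^{-1}+\sup E_\theta R^2+\sup E_\theta W^2)$.

(c) More precisely,
$$\langle\mathcal C_\theta\rangle=1-\alpha+z\phi(z)\Big\langle\frac{E_\theta\hat\sigma^2-nE_\theta(\hat\psi-\theta)^2}{\sigma_\theta^2}\Big\rangle+O\big(n^{-1}+\sup|E_\theta\hat\psi-\theta|+\sup E_\theta R^4+\sup E_\theta W^2\big).$$

Part (a) places no condition on the estimator. If the variance estimator falls below the efficiency bound on average, by more than order $1/n$, then the interval undercovers somewhere on the support of $w$. No choice of center can prevent this.

In one standard model the averaging is unnecessary. Call the trial *Gaussian* if $\pi=1/2$ and $Y=m_*(X)+\psi(A-1/2)+\varepsilon$, with independent normal noise. The curve is then generated by the shift in Condition 4. For invariant fits, every quantity in Theorem 3 is constant in $\theta$, so the theorem and Corollaries 2 and 3 hold at $P$ itself.

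### 4.1 Cross-fit procedure

**Corollary 2.** Let $K$ be fixed and let Conditions 1 and 2 hold. Suppose that every fit satisfies $\sup E_\theta\|\hat m-m_\theta\|_{L_2(P_\theta)}^4\le r_n^4$. Then
$$\langle\mathcal C_\theta\rangle=1-\alpha-z\phi(z)\langle\Gamma_\theta/\sigma_\theta^2\rangle+O(n^{-1}+r_n^4).$$
If $K\ge3$, then
$$\langle\check{\mathcal C}_\theta\rangle=1-\alpha+O(n^{-1}+r_n^4).$$

Estimating $m_*$ does inflate $E\hat\sigma^2$ above the oracle variance, as Qiu (2025) found. By Proposition 2, it inflates $n\operatorname{var}(\hat\psi)$ by the same amount plus $\Gamma$, up to $O(1/n)$. The upward bias therefore cancels, and only $\Gamma$ remains.

### 4.2 Non-cross-fit procedure

Let $\operatorname{var}_n$ denote empirical variance, and let $\mathcal F$ be a convex class of functions. Let $\tilde m$ minimize $\operatorname{var}_n(\varphi_m)$ over $\mathcal F$, as in Rubin and van der Laan (2008). Set $\tilde\psi=P_n\varphi_{\tilde m}$ and $\tilde\sigma^2=\operatorname{var}_n(\varphi_{\tilde m})$, and let $\tilde{\mathcal C}_\theta$ be the coverage.

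When $\pi=1/2$, this is least squares regression of $Y$ on $m(X)+t(A-1/2)$. It includes the lasso and highly adaptive lasso in constrained form, and shape-constrained regression. Define the in-sample error
$$e_n^2(\theta)=E_\theta\operatorname{var}_n\{U(\tilde m-m_\theta)\}.$$

**Corollary 3.** Under Condition 1, if $m_\theta\in\mathcal F$ for all $\theta$ in the support of $w$, then
$$\langle\tilde{\mathcal C}_\theta\rangle\le1-\alpha-z\phi(z)\langle e_n^2(\theta)/\sigma_\theta^2\rangle+C/n .$$

For example, take a Gaussian trial and a $J$-dimensional linear space $\mathcal F$ containing $m_*$. If the design has full rank, then $e_n^2=\sigma^2J/n$. For other learners, Theorem 3(a) applies directly with $\tilde\sigma$.

### 4.3 Estimated propensity score

Now let $\hat\psi$ and $\hat\sigma$ be the cross-fit AIPW quantities based on $\hat\pi_k\in[1/M,1-1/M]$ and $|\hat Q_{k,a}|\le M$, with $K$ fixed. With norms in $L_2(P_\theta)$, suppose that, for all $\theta,k,a$,
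$$E_\theta\big(\|\hat\pi_k-\pi\|^2+\|\hat Q_{k,a}-Q_{\theta,a}\|^2\big)\le r_n^2,\qquad nE_\theta\big(\|\hat\pi_k-\pi\|^2\|\hat Q_{k,a}-Q_{\theta,a}\|^2\big)\le b_n^2 .$$
Put $\bar\pi_\theta=\sum_k(|I_k|/n)E_\theta\hat\pi_k$ and $v_{\theta,a}=\operatorname{var}_\theta(Y\mid X,A=a)$.

**Corollary 4.** Under Condition 1,
$$\langle\mathcal C_\theta\rangle=1-\alpha+2z\phi(z)\Big\langle\sigma_\theta^{-2}P_\theta\Big[\Big\{\frac{v_{\theta,0}}{(1-\pi)^2}-\frac{v_{\theta,1}}{\pi^2}\Big\}(\bar\pi_\theta-\pi)\Big]\Big\rangle+O(n^{-1}+r_n^2+b_n^2).$$

The product bias enters two-sided coverage quadratically, whereas the bias of $\hat\pi_k$ enters linearly through the standard error.

### 4.4 Interpretation and comparison

Suppose that a consistent learner has $r_n\asymp n^{-1/3}$, a typical rate within a Donsker class, and that $K$ is fixed. The cross-fit bounds of Qiu (2025) are then $n^{-2/9}$, or $n^{-1/3}$ up to logarithms. Under their respective conditions, the results above give the following orders for coverage minus $1-\alpha$.

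| Interval | At a fixed distribution | Averaged along the curve |
|---|---|---|
| Cross-fit | $O(n^{-2/3})$ | $-z\phi(z)\langle\Gamma_\theta/\sigma_\theta^2\rangle+O(n^{-1})$ |
| Corrected cross-fit | $o(n^{-2/3})$ | $O(n^{-1})$ |
| Non-cross-fit, if $e_n\asymp r_n$ | at most $-cn^{-2/3}$ in a Gaussian trial | at most $-cn^{-2/3}$ |

The last row is a lower bound on undercoverage, so the comparison is a separation of actual errors. Uncorrected cross-fitting shares this advantage when $\Gamma=o(r_n^2)$. Proposition 1 shows that it need not do so for every learner.

## 5 Discussion

The results identify how variance estimation determines coverage. Without cross-fitting, overfitting pushes the estimated variance below the efficiency bound, which forces undercoverage. With cross-fitting, the estimated variance misses only the covariance between folds, and that covariance can be estimated.

There are three limitations. First, Theorems 1 and 2 need a smooth outcome density and an invariant learner, so they do not replace the bounds of Qiu (2025) for discrete outcomes. Second, outside the Gaussian trial, Section 4 concerns averaged coverage, and positive and negative errors along the curve can cancel. Third, the leading terms are derived for fixed $K$ and consistent learners. Their form for inconsistent learners remains open.

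---

# Supplementary Material

## S1 Proof

### S1.1 General preliminary lemmas

Let $h_k=\varphi_{\hat m_k}-\varphi_{m_\#}=-U(\hat m_k-m_\#)$. In empirical averages, $h$ stands for $h_k$ on fold $k$. Put
$$L=\sqrt nP_nD,\qquad R_k=n^{-1/2}\sum_{i\in I_k}h_k(V_i),\qquad R=\sum_kR_k,\qquad v=\sum_k\frac{|I_k|}nPh_k^2 .$$
Then $\sqrt n(\hat\psi-\psi)=L+R$. Define $R_{kl}$ like $R_k$, with $\hat m_{kl}$ in place of $\hat m_k$, so that $\hat R_{kl}=R_k-R_{kl}$.

We have $Ph_k=0$. Since $E[UD\mid X]=(m_*-m_\#)/\{\pi(1-\pi)\}$, we also have $P(Dh_k)=\rho_k$.

**Lemma S1.** Under Conditions 1 and 2, $|R|\le C\sqrt n$, $ER^2\le CKr^2$, and $(\hat\sigma-\hat\sigma_\#)^2\le P_nh^2$. Moreover,
$$\|P_nh^2-v\|_2\le Cr\sqrt{K/n},\qquad \|\hat\sigma^2-\hat\sigma_\#^2-v\|_2\le C(\omega+r\sqrt{K/n}+1/n).$$
If every fit has $E\|\hat m-m_\#\|^4\le r_n^4$, then $\|R_k\|_4+\|R_{kl}\|_4\le C(r_n+n^{-1/2})$.

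*Proof.* Given the data outside fold $k$, the summands of $R_k$ are bounded, centered and i.i.d. Thus $\|R_k\|_2\le Cr\sqrt{|I_k|/n}$, and $\sum_k\sqrt{|I_k|/n}\le\sqrt K$. Similarly,
$$ER_k^4\le3E(Ph_k^2)^2+n^{-1}EPh_k^4\le C(r_n^4+r_n^2/n),$$
and the same holds for $R_{kl}$. The empirical standard deviation is a seminorm, which gives the bound on $\hat\sigma-\hat\sigma_\#$.

Next,
$$\hat\sigma^2-\hat\sigma_\#^2=2P_n(Dh)+P_nh^2-(2LR+R^2)/n .$$
Both $P(D^2h_k^2)$ and $Ph_k^4$ are at most $C\|\hat m_k-m_\#\|^2$. Summing over folds, $P_n(Dh)$ and $P_nh^2$ differ from $\sum_k|I_k|\rho_k/n$ and $v$, respectively, by at most $Cr\sqrt{K/n}$ in $L_2$. Finally, $|R|\le C\sqrt n$ gives $\|R\|_4^2\le C\sqrt n\|R\|_2$. Hence $\|2LR+R^2\|_2/n\le C(\|R\|_2/\sqrt n+1/n)$. ∎

For any $\sigma'\ge0$, we have $\hat\sigma_\#|\sigma'-\hat\sigma_\#|\le|\sigma'^2-\hat\sigma_\#^2|$. Therefore
$$\sigma|\sigma'-\hat\sigma_\#|\le|\sigma'^2-\hat\sigma_\#^2|+|\sigma'-\hat\sigma_\#|\,|\hat\sigma_\#-\sigma| .\tag{S1}$$
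Also $\|\hat\sigma_\#-\sigma\|_q\le\|\hat\sigma_\#^2-\sigma^2\|_q/\sigma\le C_qn^{-1/2}/\sigma$ for every $q$.

Assume Conditions 1–4 for the rest of this subsection. Integration by parts in $y$ gives
$$E[s_1\mid X,A]=0,\qquad Ps_2=-\mathcal J,\qquad P(Ds_1)=1,\qquad\text{where }\mathcal J=Ps_1^2 .$$
In particular, $\sigma^2\ge1/\mathcal J$. Put $\lambda_j=n^{-j/2}\sum_is_j(V_i)$ and
$$S=\lambda_1,\qquad S_2=S^2+\lambda_2,\qquad S_3=S^3+3S\lambda_2+\lambda_3,\qquad G(x)=x_+^3/6 .$$
For every $q$, we have $\|\lambda_2+\mathcal J\|_q+\|S_3-(S^3-3\mathcal JS)\|_q\le C_qn^{-1/2}$.

Let $\mathcal I$ be generated by all $(X_i,A_i)$ and all differences $D(V_i)-D(V_1)$. The shift in Condition 4 adds $t$ to every $D(V_i)$. Consequently all fits, and hence $R$, $\hat\sigma$, $\hat\sigma_\#$ and $\hat\Gamma$, are $\mathcal I$-measurable.

**Lemma S2** (Smoothing identity). Given $\mathcal I$, $L$ has a three times continuously differentiable density $f$. For $\mathcal I$-measurable $u$,
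$$\Pr(L>u\mid\mathcal I)=E[G(L-u)S_3\mid\mathcal I],\qquad f(u)=E[G'(L-u)S_3\mid\mathcal I].\tag{S2}$$
With $N=\sup|f'|$, we have $f\le1+N$. Every random variable $0\le\xi\le Cn$ satisfies
$$E[(1+N)\xi]\le CE\xi+C/n .\tag{S3}$$

*Proof.* Given the $(X_i,A_i)$, the map from the outcomes to $L$ and the differences is an affine bijection. Holding the differences fixed, increasing $L$ by $t$ increases $Y_i$ by $t/(U_i\sqrt n)$. So $f$ is proportional to $\prod_ip(Y_i\mid X_i,A_i)$ along this line. At $L$, it follows that $-f'/f=S$, $f''/f=S_2$ and $-f'''/f=S_3$. The derivatives of $f$ vanish almost everywhere on $\{f=0\}$.

The moment assumptions give $\int(1+|l|)^3|f^{(j)}(l)|\,dl<\infty$ almost surely, for $j\le3$. Integrating $-\int G(l-u)f'''(l)\,dl$ and $-\int G'(l-u)f'''(l)\,dl$ by parts proves (S2). Boundary terms vanish because each is an integrable function with an integrable derivative.

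Every unit interval contains a point where $f\le1$, so $f\le1+N$. Since $E[S_2\mid\mathcal I]=\int f''=0$ and $S_2\ge\lambda_2$,
$$N\le E[|S_2|\mid\mathcal I]=2E[(S_2)_-\mid\mathcal I]\le2\mathcal J+N',\qquad N'=2E[|\lambda_2+\mathcal J|\mid\mathcal I].$$
Now $N'\le1+N'^4$ and $EN'^4\le C/n^2$, which proves (S3). ∎

**Lemma S3** (The linear term). $\big|E[G'(L-z\hat\sigma_\#)S_3R]\big|\le C(\omega+r\sqrt{K/n})$.

*Proof.* Let $F(l,s)=G'(l-z\sigma)(s^3-3\mathcal Js)$. Replacing $G'(L-z\hat\sigma_\#)S_3$ by $F(L,S)$ changes it by $O(n^{-1/2})$ in $L_2$. The resulting error is at most $C\|R\|_2/\sqrt n\le Cr\sqrt{K/n}$.

For $i\in I_k$, let $L^i,S^i$ be the sums $L,S$ without their $i$th terms. The gradient of $F$ is locally Lipschitz, with constant at most $C(1+|l|+|s|)^3$. Expand $F(L,S)$ to first order at $(L^i,S^i)$, multiply by $h_k(V_i)$, and integrate over $V_i$. This leaves $h_k$, $L^i$ and $S^i$ fixed.

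The constant term vanishes because $Ph_k=0$. The term in $s_1$ vanishes because $h_k$ is a function of $(X,A)$. Bounding the remainder by Cauchy–Schwarz gives
$$E[F(L,S)h_k(V_i)]=n^{-1/2}E[\partial_lF(L^i,S^i)\rho_k]+O(r/n).$$
Sum over $i$ and multiply by $n^{-1/2}$. The result is $O(\omega+r/\sqrt n)$. ∎

### S1.2 Results at a fixed distribution

**Proof of Theorem 1.** Put $u=z\hat\sigma_\#$, $d=\hat\sigma-\hat\sigma_\#$ and $\delta=zd-R$. All three are $\mathcal I$-measurable, and the two events in the theorem are $\{L\le u+\delta\}$ and $\{L\le u\}$. Taylor's theorem for the conditional distribution function bounds the difference of their probabilities by
$$|E[f(u)R]|+|z|\,E[(1+N)|d|]+\tfrac12E[N\delta^2].$$

By (S2) and Lemma S3, the first term is at most $C(\omega+r\sqrt{K/n})$. Since $|d|\le C$ and $\delta^2\le Cn$, (S3) bounds the other two by $C(E|d|+E\delta^2+1/n)$. Lemma S1 and (S1) give
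$$E\delta^2\le CKr^2,\qquad E|d|\le C(r^2+\omega+r\sqrt{K/n}+1/n).$$
Finally, $r\sqrt{K/n}\le Kr^2+1/n$. ∎

**Proof of Proposition 2.** Let $L_k=n^{-1/2}\sum_{i\in I_k}D(V_i)$. Both $L_l$ and $R_l$ have mean zero given the data outside fold $l$. Hence $\Gamma=\sum_{k\ne l}E[R_kR_l]$, and
$$n\operatorname{var}(\hat\psi)=\sum_kE(L_k+R_k)^2+\Gamma=EP_n(D+h)^2+\Gamma .$$
Also $E\hat\sigma^2=EP_n(D+h)^2-\operatorname{var}(\hat\psi)$, which proves the first identity.

The variable $R_{kl}$ does not involve fold $l$, so $E[R_{kl}\hat R_{lk}]=0$. Likewise $E[R_kR_{lk}]=0$. Thus $E[\hat R_{kl}\hat R_{lk}]=E[R_kR_l]$.

For $K=2$, take $m_\#=m_*$ and condition on all covariates and treatments. Then $R_1$ and $R_2$ depend on disjoint sets of outcomes, so they are conditionally independent. Their conditional means are obtained by replacing $\hat m_k$ with $\bar m_k$, which does not involve fold $k$. Cauchy–Schwarz finishes the proof. ∎

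**Proof of Theorem 2.** Let $(\sigma',\gamma)$ be either $(\hat\sigma,0)$ or $(\check\sigma,\hat\Gamma)$. Put $d=\sigma'-\hat\sigma_\#$ and $\delta=zd-R$. For now, $z$ is any real number.

*Step 1: expansion.* Lemma S1 gives $\|R\|_4=O(r_n)$ and $\|v\|_2+\|\gamma\|_2=O(r_n^2)$. As $d^2\le2P_nh^2+2|\gamma|$, it also gives $\|d\|_4=O(r_n)$. Then (S1) yields $\|d\|_2=O(r_n^2)$. Since $\hat\sigma^2+\gamma\to\sigma^2$ in probability, Lemma S1 further gives
$$d=(v+\gamma)/(2\sigma)+o_p(r_n^2).$$

By (S2) and $|G'''|\le1$, the difference $\Pr(L+R\le z\sigma')-\Pr(L\le z\hat\sigma_\#)$ equals
$$E[G'(L-z\hat\sigma_\#)S_3\delta]-\tfrac12E[G''(L-z\hat\sigma_\#)S_3\delta^2]+O(\|\delta\|_4^3).$$
Apply Lemma S3 with $\omega=0$. The moment bounds above provide uniform integrability, so this difference is
$$\frac z{2\sigma}E[F_1(v+\gamma)]-\frac12E[F_2R^2]+o(r_n^2),\qquad F_j=G^{(j)}(L-z\sigma)(S^3-3\mathcal JS).\tag{S4}$$

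*Step 2: asymptotic independence.* Let $\mathcal T=\{g\in L_2(P):Pg=0,\ E[Ug\mid X]=0\}$. It contains $D$ and $s_1$. Its bounded elements are dense in it, because the projection $g\mapsto g-U\,E[Ug\mid X]/E[U^2\mid X]$ preserves boundedness and mean zero.

Fix a bounded $g\in\mathcal T$ and use the coupling in Condition 5. A prime marks the same function evaluated on the coupled sample. Given the training pairs, the variables $h_k(V_i)-h_k'(V_i')$, $i\in I_k$, are i.i.d. Their mean is $-n^{-1/2}P(gh_k')=0$. Their second moment is at most
$$C\|\hat m_k-\hat m_k'\|^2+Cn^{-1/2}(Ph_k^2+Ph_k'^2)=o_p(r_n^2).$$
Thus $R_k-R_k'=o_p(r_n)$. The same holds for $R_{kl}$, and $v-v'=o_p(r_n^2)$. The tight sequence $\xi_n=(R/r_n,v/r_n^2,\gamma/r_n^2)$ therefore satisfies $\xi_n-\xi_n'=o_p(1)$.

The likelihood ratio of the two samples is $\exp\{\sqrt nP_ng-Pg^2/2+o_p(1)\}$, and it is bounded in $L_2$. Take bounded $g_1,g_2\in\mathcal T$ and any subsequential limit $(\xi,Z)$ of $(\xi_n,\sqrt nP_ng_1,\sqrt nP_ng_2)$. Applying the preceding argument to $g=a_1g_1+a_2g_2$ gives
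$$E[\chi(\xi)e^{a^\top Z}]=E[\chi(\xi)]\,E[e^{a^\top Z}]$$
for all $a\in\mathbb R^2$ and all bounded Lipschitz $\chi$. So $\xi$ and $Z$ are independent. Approximating $D$ and $s_1$ in $L_2(P)$ shows that $\xi_n$ is asymptotically independent of $(L,S)$.

*Step 3: evaluation.* The limit of $(L,S)$ is normal, with variances $\sigma^2,\mathcal J$ and covariance $1$. In this limit,
$$E[S^3-3\mathcal JS\mid L]=L^3/\sigma^6-3L/\sigma^4=-f_0'''(L)/f_0(L),$$
where $f_0$ is the $N(0,\sigma^2)$ density. Integration by parts gives $EF_1\to\phi(z)/\sigma$ and $EF_2\to z\phi(z)/\sigma^2$.

By Step 2 and uniform integrability, (S4) equals
$$\frac{z\phi(z)}{2\sigma^2}\,(Ev+E\gamma-ER^2)+o(r_n^2)=\frac{z\phi(z)}{2\sigma^2}\,(E\gamma-\Gamma)+o(r_n^2).$$
Subtract the results at $z$ and $-z$. The oracle's two-sided error is $O(1/n)=o(r_n^2)$, and $E\hat\Gamma=\Gamma$. ∎

### S1.3 Results along the least favorable curve

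Let $\kappa(t\mid X,A)=\log E[e^{tUY}\mid X,A]$, and let $\psi_t$ be the ATE under $P_t$. The log density of $P_t$ relative to $P$ is
$$tUY-\kappa(t\mid X,A)+\int_0^t\{Q_{u,1}(X)-Q_{u,0}(X)-\psi_u\}\,du .$$
Its derivative is $U(Y-Q_{t,A})+Q_{t,1}-Q_{t,0}-\psi_t$, which is the efficient influence function at $P_t$. Differentiating $\psi_t=P_t\varphi_m$ shows that $d\psi_t/dt$ is the efficient variance. Under Condition 1, all derivatives of $\kappa$ are uniformly bounded for small $t$.

In the parameter $\theta$, the log density $\ell_\theta$ therefore satisfies
$$\dot\ell_\theta=D_\theta/\sigma_\theta^2,\qquad P_\theta\ddot\ell_\theta=-\sigma_\theta^{-2},\qquad |\partial_\theta^j\ell_\theta|\le H:=C(1+|Y|)\quad(1\le j\le4).$$
The function $\sigma_\theta$ is smooth and positive. Condition 1 holds along the curve with a larger $M$.

Choose a compact interval $\Theta_1$ in the interior of $\Theta$ whose interior contains the support of $w$. Let $\hat\theta$ maximize $P_n\ell_\theta$ over $\Theta$. Let $\mathcal G$ be the event that
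$$P_nH\le C_0,\qquad -P_n\ddot\ell_t\ge c_0\ \text{ for all }t\in\Theta,\qquad \hat\theta\in\Theta_1 .$$
Put $\Xi=\sum_{j=1}^3|(P_n-P_\theta)\partial_\theta^j\ell_\theta|$. Under $P_\theta$, we have $\|\Xi\|_q\le C_qn^{-1/2}$ for every $q$.

When $P_nH\le C_0$, we have $-P_n\ddot\ell_t\ge\sigma_\theta^{-2}-\Xi-C_0|\Theta|$. Strong concavity then gives $|\hat\theta-\theta|\le\Xi/c_0$. Thus, for suitable $C_0,c_0$ and short $\Theta$, $\Pr_\theta(\mathcal G^c)=O(n^{-q})$ for every $q$, uniformly on the support of $w$.

On $\mathcal G$, define
$$\hat s^{-2}=-P_n\ddot\ell_{\hat\theta},\qquad \hat a=\hat s^3P_n\dddot\ell_{\hat\theta}/6,\qquad \eta=\hat s^2/\sigma_{\hat\theta}^2-1,$$
$$x=\sqrt n(\hat\psi-\hat\theta)/\hat s,\qquad y=\hat\sigma^2/\hat s^2 .$$
Taylor expansion about $\theta$ gives, on $\mathcal G$ and uniformly in $\theta\in\Theta$,
$$\hat\theta-\theta=P_nD_\theta+O(\Xi^2),\quad \hat s=\sigma_\theta+O(\Xi),\quad \hat a=a(\theta)+O(\Xi),\quad \eta=\eta_\theta+O(\Xi^2).\tag{S5}$$
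Here $a(\theta)=\sigma_\theta^3P_\theta\dddot\ell_\theta/6$, and
$$\eta_\theta=\sigma_\theta^2\big[(P_n-P_\theta)\ddot\ell_\theta+\{P_\theta\dddot\ell_\theta+\partial_\theta\sigma_\theta^{-2}\}P_nD_\theta\big]$$
is $O(\Xi)$ and has mean zero. Consequently,
$$\hat sx=R+O(\sqrt n\,\Xi^2),\qquad |y-1|\le C(|W|+\Xi).\tag{S6}$$

Give $\theta$ the uniform prior on $\Theta$, and write $\mathbb E=\int_\Theta E_\theta[\,\cdot\,]\,d\theta$. Put $\hat w=w(\hat\theta)$ and $\hat w'=w'(\hat\theta)$. By (S5) and the bound on $\Pr_\theta(\mathcal G^c)$,
$$\mathbb E[\hat w\eta\,1_{\mathcal G}]=\mathbb E[w(\theta)\eta_\theta1_{\mathcal G}]+O(1/n)=O(1/n),\qquad \mathbb E[\eta^21_{\mathcal G}]=O(1/n).\tag{S7}$$

**Lemma S4** (Laplace expansion). Let $\varpi$ be the posterior density of $u=\sqrt n(\theta-\hat\theta)/\hat s$. Let $\chi$ be twice continuously differentiable and supported in the interior of $\Theta$. On $\mathcal G$, for all real $u$,
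$$\chi(\theta)\varpi(u)=\phi(u)\big[\chi(\hat\theta)+n^{-1/2}\{\chi(\hat\theta)\hat au^3+\chi'(\hat\theta)\hat su\}\big]+O(n^{-1}e^{-cu^2}).$$

*Proof.* For $\theta\in\Theta$, put $\Lambda=nP_n(\ell_\theta-\ell_{\hat\theta})$. Then $\Lambda\le-cu^2$ and $\Lambda+u^2/2=O(n^{-1/2}|u|^3)$. More precisely, $\Lambda+u^2/2=n^{-1/2}\hat au^3+O(u^4/n)$.

The inequality $|e^a-e^b-e^b(a-b)|\le\frac12(a-b)^2e^{\max(a,b)}$ gives
$$e^\Lambda=e^{-u^2/2}(1+n^{-1/2}\hat au^3)+O(n^{-1}e^{-cu^2}).$$
Outside $\Theta$ we have $|u|\ge c\sqrt n$, so the estimate remains valid with $e^\Lambda$ replaced by zero. The normalizing constant is therefore $\sqrt{2\pi}+O(1/n)$. Multiply by the first-order Taylor expansion of $\chi$ at $\hat\theta$. ∎

For $j=0,1,3$, define
$$\Psi_j(x,y)=\int_{|u-x|\le z\sqrt y}u^j\phi(u)\,du,\qquad \Delta(x,y)=\Psi_0(x,y)-(1-\alpha)-z\phi(z)(y-1).$$

**Lemma S5.** There are constants $c_1,c_3$ such that, for all $x\in\mathbb R$, $y\ge0$ and $j\in\{1,3\}$,
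$$|\Delta+z\phi(z)x^2|\le C\{x^4+(y-1)^2\},\qquad |\Delta|\le C\{x^2+(y-1)^2\},$$
$$|\Psi_j|\le C(|x|\wedge1),\qquad |\Psi_j-c_jx|\le C(|x|^3+|x||y-1|).$$
For each $\bar y$, there is $c>0$ such that $\Delta\le-c\{(x^2\wedge1)+(y-1)^2\}$ for $y\le\bar y$.

*Proof.* The function $\Psi_0$ is even in $x$, and $\Psi_1,\Psi_3$ are odd in $x$. All three are bounded and uniformly Lipschitz in $x$. At $(0,1)$, we have $\partial_y\Psi_0=z\phi(z)$ and $\partial_x^2\Psi_0=-2z\phi(z)$. The first four bounds follow from Taylor's theorem near $(0,1)$, and from boundedness and the Lipschitz property elsewhere.

For the last bound, the Hessian of $\Psi_0$ at $(0,1)$ is negative definite. Moreover, $\Psi_0$ decreases in $|x|$, strictly when $y>0$, and $\Psi_0(0,y)=2\Phi(z\sqrt y)-1$ is strictly concave. Hence $\Delta<0$ on $[-\infty,\infty]\times[0,\bar y]$ except at $(0,1)$. Compactness completes the proof. ∎

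**Proof of Theorem 3.** Define
$$\mathcal E_1=1\{\sqrt n|\hat\psi-\theta|\le z\hat\sigma\}-(1-\alpha)-z\phi(z)W,$$
$$\mathcal E_2=\mathcal E_1+z\phi(z)\{n(\hat\psi-\theta)^2/\sigma_\theta^2-1\}.$$
Parts (a) and (b) concern $\mathbb E[w(\theta)\mathcal E_1]$, and part (c) concerns $\mathbb E[w(\theta)\mathcal E_2]$.

The coverage event is $|u-x|\le z\sqrt y$, and $n(\hat\psi-\theta)^2=\hat s^2(x-u)^2$. Apply Lemma S4 to $w$ and to $\chi=w/\sigma_\theta^2$. On $\mathcal G$, this gives the posterior expectations
$$E[w\mathcal E_1\mid\text{data}]=\hat w\Delta-z\phi(z)\hat w\eta y+n^{-1/2}(\hat w\hat a\Psi_3+\hat w'\hat s\Psi_1)+O\Big(\frac{1+y}n\Big),\tag{S8}$$
$$E[w(\mathcal E_2-\mathcal E_1)\mid\text{data}]=z\phi(z)\hat w\{x^2+\eta(1+x^2)\}+n^{-1/2}\hat b_0x+O\Big(\frac{1+x^2}n\Big),\tag{S9}$$
where $\hat b_0=-2z\phi(z)\hat s^2\{3\chi(\hat\theta)\hat a+\chi'(\hat\theta)\hat s\}$.

*Part (a).* Choose $\bar M$ with $z\phi(z)\bar M\ge\sup\sigma_\theta^2$. Replacing $\hat\sigma$ by zero when $\hat\sigma^2>\bar M$ can only increase $\mathcal E_1$. We may therefore assume that $y$ is bounded on $\mathcal G$. Since $w\ge0$ and $w''$ is bounded, $w'^2\le Cw$.

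By Lemma S5 and Young's inequality, the negative term $\hat w\Delta$ absorbs the remaining terms as follows:
$$z\phi(z)\hat w|\eta||y-1|\le c\hat w(y-1)^2+C\eta^2,$$
$$n^{-1/2}|\hat w\hat a\Psi_3+\hat w'\hat s\Psi_1|\le c\hat w(x^2\wedge1)+C/n .$$
Thus (S8) is at most $-z\phi(z)\hat w\eta+C(\eta^2+1/n)$. Apply (S7). The event $\mathcal G^c$ contributes at most $C/n$, because $\mathcal E_1$ is bounded above.

*Part (b).* By Lemma S5, (S8) equals
$$-z\phi(z)\hat w\eta+O\{x^2+(y-1)^2+\eta^2+1/n\}.$$
Apply (S6) and (S7). On $\mathcal G^c$, use $|\mathcal E_1|1_{\mathcal G^c}\le C(1_{\mathcal G^c}+W^2)$.

*Part (c).* Add (S8) and (S9). The terms in $\eta$ combine to $-z\phi(z)\hat w\eta(y-1-x^2)$. Lemma S5 and Young's inequality give
$$E[w\mathcal E_2\mid\text{data}]=n^{-1/2}\hat bx+O\{x^4+(y-1)^2+\eta^2+1/n\},$$
where $\hat b=\hat b_0+c_3\hat w\hat a+c_1\hat w'\hat s$. By (S6) and (S7), the remainder has the required integral.

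By (S5), $\hat b/\hat s=b(\theta)+O(\Xi)$ for a bounded deterministic function $b$ that vanishes off the support of $w$. Hence
$$n^{-1/2}\hat bx=n^{-1/2}b(\theta)R+O(\Xi^2+n^{-1/2}\Xi|x|).$$
The error term has integral $O(1/n+\sup E_\theta R^4)$ over $\mathcal G$. In the main term, $1_{\mathcal G}$ can be removed at the same cost, and $n^{-1/2}E_\theta R=E_\theta\hat\psi-\theta$.

Finally, $|\mathcal E_2|\le C\{1+|W|+R^2+n(P_nD_\theta)^2\}$. So $\mathcal G^c$ contributes $O(1/n+\sup E_\theta W^2+\sup E_\theta R^4)$. ∎

### S1.4 Corollaries and sharpness

**Proof of Corollary 2.** Apply Lemma S1 at $P_\theta$, with $m_\#=m_\theta$. It bounds each of $E_\theta R^4$, $E_\theta W^2$ and $E_\theta\hat\Gamma^2$ by $C(1/n+r_n^4)$. The estimator is unbiased, and Proposition 2 gives
$$E_\theta\hat\sigma^2-n\operatorname{var}_\theta(\hat\psi)=-\Gamma_\theta+O(1/n).$$
Theorem 3(c) proves the first claim.

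For the second, put $W'=(\hat\sigma^2+\hat\Gamma)/\sigma_\theta^2-1$ and $\check W=\check\sigma^2/\sigma_\theta^2-1$. Then $|\check W|\le|W'|$ and $0\le\check W-W'\le W'^2$. Hence $E_\theta\check\sigma^2=n\operatorname{var}_\theta(\hat\psi)+O(1/n+r_n^4)$, and Theorem 3(c) applies again. ∎

**Proof of Corollary 3.** Minimizing a squared Hilbert seminorm over a convex set gives
$$\tilde\sigma^2\le\operatorname{var}_n(\varphi_{m_\theta})-\operatorname{var}_n(\varphi_{\tilde m}-\varphi_{m_\theta}).$$
Thus $E_\theta\tilde\sigma^2\le\sigma_\theta^2-e_n^2(\theta)$. Apply Theorem 3(a). ∎

**Proof of Corollary 4.** Suppress the subscript $\theta$. Let $\varepsilon=Y-Q_A(X)$ and $\delta_a=\hat Q_{k,a}-Q_a$, and let $\hat U$ be $U$ computed with $\hat\pi_k$. The fitted score minus the efficient score is
$$h_k=(\hat U-U)\varepsilon+h_k^0,\qquad h_k^0=\delta_1-\delta_0-\hat U\delta_A .$$
Here $|E[h_k^0\mid X,\hat\pi_k,\hat Q_k]|\le C|\hat\pi_k-\pi|(|\delta_0|+|\delta_1|)$.

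The expectations of $Ph_k^2$, $Ph_k^4$ and $P(D^2h_k^2)$ are all $O(r_n^2)$. Splitting each fold's contribution into its conditional mean and a centered sum gives $ER^2\le C(r_n^2+b_n^2)$. The identity $\hat\sigma^2=P_n(D+h)^2-\{P_n(D+h)\}^2$ gives $EW^2\le C(1/n+r_n^2)$ and
$$E\hat\sigma^2-\sigma^2=2\sum_k\frac{|I_k|}nEP(Dh_k)+O(1/n+r_n^2).$$

Since $D=U\varepsilon+Q_1-Q_0-\theta$,
$$EP(Dh_k)=EP\Big[v_1\Big(\frac1{\hat\pi_k}-\frac1\pi\Big)+v_0\Big(\frac1{1-\hat\pi_k}-\frac1{1-\pi}\Big)\Big]+O(r_n^2).$$
Linearize in $\hat\pi_k-\pi$, at a cost of $O(r_n^2)$, and apply Theorem 3(b). ∎

**Proof of Proposition 1.** I adapt the parity example of Wu and Gagnon-Bartsch (2018). Let $Z_k=\sum_{i\in I_k}U_i$, which is nonzero because $|I_k|=n/K$ is odd. Take the constant function
$$\hat m_k=r\prod_{l\ne k}\operatorname{sgn}(Z_l).$$
It satisfies Conditions 2 and 4 and has error $r$, since $m_*=0$. Moreover,
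$$R_k=-rn^{-1/2}|Z_k|\prod_l\operatorname{sgn}(Z_l).$$

Hölder's inequality gives $E|Z_k|\ge(EZ_k^2)^{3/2}/(EZ_k^4)^{1/2}\ge2\sqrt{n/(3K)}$. Therefore
$$\Gamma=\sum_{k\ne l}E|R_k|\,E|R_l|\ge(K-1)r^2,\qquad \|R\|_4\le Cr\sqrt K .$$
When $Kr^2\le1$, Lemma S1 gives $EW^2\le C(1/n+r^4)$.

The trial is Gaussian with $\sigma^2=4$, so Theorem 3(c) holds at $P$, with constants that do not depend on the estimator. Together with Proposition 2, it yields
$$\mathcal C\le1-\alpha-\tfrac14z\phi(z)(K-1)r^2+C(1/n+K^2r^4).$$
The claim follows when $Kr^2$ is a sufficiently large multiple of $1/n$ and is below a sufficiently small constant. ∎
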